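# On the mass distribution of a self-gravitating medium with Brownian and fractional Brownian initial velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cold one-dimensional self-gravitating medium on a uniform background is studied, for initial velocities of fractional Brownian type with any Hurst exponent $0<h<1$. It is proved that, almost surely, at every positive time and for every solution, the mass has an absolutely continuous part with almost everywhere positive density. The moments of order $0\le q\le1$ therefore scale with exponent $\tau(q)=q$, and the bifractal law of the adhesion model does not hold. The limit of the mass histogram in octaves is identified.

## 1 Introduction

In this paper we determine how mass is distributed on small scales in a collisionless self-gravitating medium started from a rough random velocity field.

The question was raised by Aurell, Fanelli and Muratore-Ginanneschi [1], who compared simulations of this system with the adhesion model. In that model the particles stick together, all mass collects in shocks, and the mass measure is bifractal. The phase space portraits and mass histograms of the two systems looked alike. The authors asked whether the scaling exponents also agree, but their data did not decide this.

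The main new results are as follows. We show that the exponents do not agree. In the continuum limit of the collisionless system $\tau(q)=q$ for $0\le q\le1$, whereas the adhesion law is $\tau(q)=\min\{q/h,1\}$. Almost every small box holds a mass of the order of its length. This is true at all times, for all amplitudes and for all $0<h<1$. No regularity or uniqueness of the solution is assumed. Instead we prove that almost every point is reached by an orbit of least action. Around such an orbit the motion stays regular, whatever happens in the clusters, and the nearby particles supply the density.

The bifractal law is due to She, Aurell and Frisch [2], and was proved for Brownian data in [3, 4]. For other $h$, the dimension of the regular Lagrangian points was established by Molchan [5]. For the collisionless system, scaling exponents have been measured numerically [6, 7, 8], and the first crossings of a smooth sheet have been treated perturbatively [9, 10]. Measure-valued solutions exist globally [11, 12], but sheets can concentrate, and uniqueness can fail in the electrostatic case [13]. The stability theorem of [12] needs a bounded density, and the recent well-posedness results [14, 15] are local in time and do not cover sheets. We know of no earlier proof of a scaling exponent of the collisionless mass distribution at arbitrary times.

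Several tools are borrowed. Minimizers of the action are standard in forced Burgers turbulence [16], and bounding curvature along minimizing orbits goes back to Hopf [17]. Our use of the condition "dimension larger than one" follows Kaufman's proof of the projection theorem [18]. Brownian local times on curves were studied by Bass and Burdzy [19].

Section 2 describes the setting and the initial conditions, and section 3 defines the solutions. Section 4 treats the dynamics near orbits of least action. The mass distribution is analysed in section 5, and section 6 discusses the scope of the result.

## 2 The physical setting and the initial conditions

As in [1], parallel sheets attract and freely cross each other on a fixed uniform background. We choose units in which the background density and the Jeans frequency equal one. The phase space distribution $f$ and its spatial marginal, the mass measure $\mu_t$, obey

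$$\partial_tf+p\,\partial_xf-\partial_x\psi\,\partial_pf=0,\qquad \partial_x^2\psi=\mu_t-1. \tag{1}$$

The initial distribution $f_0$ is the image of Lebesgue measure under $a\mapsto(a,v(a))$. The velocity $v$ is continuous and vanishes outside $(-1,1)$. Inside,

$$v=B+w, \tag{2}$$

where $B$ is a fractional Brownian motion with Hurst exponent $h\in(0,1)$ and any non-zero amplitude. The function $w$ is locally Lipschitz on $(-1,1)$ and may depend on $B$.

This includes the Fourier series of [1], without ultraviolet cut-off and pinned to zero at $\pm1$. For $h=1/2$ that series is a Brownian bridge. In general, $B$ and the series are white noise integrals whose kernels are $c|a|^{h-1/2}$ (a logarithm if $h=1/2$) and its periodization. These kernels differ by a smooth function on $(-2,2)$. If the same noise is used, the two fields therefore differ by a smooth function on $(-1,1)$.

We recall the standard sample properties of $B$ on $[-2,2]$. The local time $L(y,I)$ is the continuous density of the image under $B$ of Lebesgue measure on the interval $I$. Fix $0<\beta<\min\{1,(1-h)/2h\}$. Almost surely, for each $\varepsilon>0$ there is a $C$ such that

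$$|B(a)-B(a')|\le C|a-a'|^{h-\varepsilon}, \tag{3}$$

$$|L(y,I)-L(y',I)|\le C|y-y'|^{\beta}|I|^{1-h-\beta h-\varepsilon}. \tag{4}$$

For (4) see [20] and [21, section 4.3]. Since $L(\cdot,I)$ vanishes outside $B(I)$, these bounds also give, with a new $C$,

$$L(y,I)\le C|I|^{1-h-\varepsilon}. \tag{5}$$

Let $\mathcal K$ be a compact subset of $(-1,1)\times\mathbb R$. By (2) and (5), a small disc of radius $s$ centred in $\mathcal K$ has $f_0$-mass at most $Cs^{2-h-\varepsilon}$. The exponent exceeds one for small $\varepsilon$. Summing over dyadic annuli, we obtain

$$\omega(s):=\sup_{z\in\mathcal K}\int_{|z'-z|\le s}\frac{f_0(dz')}{|z'-z|}<\infty,\qquad \lim_{s\to0}\omega(s)=0. \tag{6}$$

## 3 The Lagrangian model

Fix any $T>0$. Following [12], we describe a solution on $[0,T]$ by a measure $\eta$ on $C^1$ paths $\sigma$, which we call particles. We make three requirements.

1. The pair $(\sigma(0),\dot\sigma(0))$ has distribution $f_0$.
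2. For some $R$, almost every particle moves by at most $R$, and is at rest if $|\sigma(0)|>R$.
3. Almost every particle is an orbit, in the following sense.

Let $\mu_t$ be the distribution of $\sigma(t)$, and put

$$\psi(x,t)=\tfrac12\int|x-x'|\,\big(\mu_t(dx')-dx'\big).$$

The measure in brackets has compact support and total mass zero. Hence $\psi$ is bounded and continuous, $|\partial_x\psi|\le A$ for some constant $A$, and $\psi+x^2/2$ is convex. An *orbit* is a path $\gamma$ with Lipschitz velocity such that, for almost every $t$,

$$-\ddot\gamma\in[\partial_x\psi(\gamma-,t),\ \partial_x\psi(\gamma+,t)]. \tag{7}$$

An orbit need not carry mass. By Filippov's theorem [22], at least one starts from each point of phase space.

Solutions arise as limits of the particle scheme of [1]. Place masses $1/N$ at the sites $i/N$, with velocities $v(i/N)$. The acceleration of a particle is its position minus the site of equal rank, with ranks averaged at ties. Sorting does not increase the largest displacement, so that displacement bounds all accelerations. Displacements are thus at most $\|v\|_\infty\sinh t$, and speeds at most $\|v\|_\infty\cosh t$. A resting particle only starts to move when another reaches it, so requirement 2 holds uniformly in $N$.

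By the Arzelà–Ascoli and Prokhorov theorems, the path measures have convergent subsequences. Along these the potentials converge locally uniformly, up to a function of time. Condition (7) is equivalent to

$$\psi(x,t)-\psi(\gamma,t)\ge-\ddot\gamma\,(x-\gamma)-\tfrac12(x-\gamma)^2\quad\text{for all }x.$$

This is linear in $\ddot\gamma$ and passes to the limit. Every subsequential limit is therefore a solution.

From now on we fix an arbitrary solution. By (7), the difference $\xi=\sigma-\gamma$ of two orbits satisfies, almost everywhere,

$$|\ddot\xi|\le|\xi|+\mu_t\big([\gamma-|\xi|,\gamma+|\xi|]\big),\qquad|\ddot\xi|\le2A,\qquad\ddot\xi\le\xi\ \text{ where }\xi\ge0. \tag{8}$$

## 4 Dynamics near orbits of least action

For an orbit $\gamma$ and $0<\theta\le T$, we measure the density met at resolution $r$ by

$$\kappa_\gamma(r;\theta)=\frac\theta r\int_0^\theta\mu_t\big([\gamma(t)-r,\gamma(t)+r]\big)\,dt .$$

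We omit $\theta$ when $\theta=T$. Clearly

$$\kappa_\gamma(r;\theta)\le\theta^2(2+2A/r),\qquad\kappa_\gamma(r;\theta)\le2\kappa_\gamma(s;\theta)\quad(r\le s\le2r). \tag{9}$$

**Lemma 1.** *For each $K\ge1$ there is a $\Lambda=\Lambda(K,T)$ with the following property. Suppose that $\kappa_\gamma(s;\theta)\le K$ for all $s\ge r$. Let $\sigma$ be any orbit, and put $\xi=\sigma-\gamma$ and $d=|\xi|+\theta|\dot\xi|$. Then*

$$\max\{r,d(t)\}\le\Lambda\max\{r,d(t')\}\qquad(0\le t,t'\le\theta), \tag{10}$$

$$\big|\{t\le\theta:|\xi(t)|\le r\}\big|\le\Lambda\theta r/d(0). \tag{11}$$

*Proof.* Put $K_1=K+T^2$. For a time interval $I$, let $Y=\max\{r,\sup_I|\xi|\}$. By (8),

$$\theta\int_I|\ddot\xi|\,dt\le K_1Y. \tag{12}$$

If $|I|\le\theta/2K_1$ and $t'\in I$, this gives $\sup_I|\xi|\le d(t')+Y/2$. Hence $Y\le2\max\{r,d(t')\}$, and $\sup_Id\le(3+2K_1)\max\{r,d(t')\}$. Chaining $\lceil2K_1\rceil$ such intervals proves (10) with some constant $\Lambda_0$.

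If $d(0)\le2\Lambda_0r$, then (11) is trivial for $\Lambda\ge2\Lambda_0$. Otherwise $d(0)/\Lambda_0\le d(t)\le\Lambda_0d(0)$ throughout, and $\theta|\dot\xi|\ge d(0)/2\Lambda_0$ whenever $|\xi|\le r$.

By (12) we can split $[0,\theta]$ into at most $4K_1\Lambda_0^2+1$ intervals, on each of which $\theta\dot\xi$ varies by at most $d(0)/4\Lambda_0$. If such an interval meets $\{|\xi|\le r\}$, then $\theta|\dot\xi|\ge d(0)/4\Lambda_0$ on all of it. It therefore contributes at most $8\Lambda_0\theta r/d(0)$ to (11). ∎

The next two lemmas are proved by induction from large to small scales, so they need no prior regularity.

**Lemma 2.** *There is a $\theta\in(0,T]$ such that $\kappa_\gamma(r;\theta)\le1$ for all $r>0$ and all orbits starting in $\mathcal K$.*

*Proof.* Velocities are bounded, so only particles within some initial phase space distance $R_1$ of $\gamma$ come within distance one of it. Take $\theta\le1$ small enough that (9) gives the claim for $r\ge1/2$.

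Suppose the claim holds for $r\ge r_1$, where $r_1\le1/2$, and let $r\in[r_1/2,r_1]$. By (9), Lemma 1 applies with $K=2$. Integrating (11) over the particles gives

$$\kappa_\gamma(r;\theta)\le\Lambda(2,T)\,\theta\,\omega(R_1).$$

This is at most one if $\theta$ is small, independently of $r_1$. ∎

**Lemma 3.** *For each $K\ge1$ there is an $r_0>0$ with the following property. If $\gamma$ starts in $\mathcal K$ and $\kappa_\gamma(r)\le K$ for $r\ge r_0$, then $\kappa_\gamma(r)\le8K+1$ for all $r>0$.*

*Proof.* Let $\Lambda=\Lambda(16K+2,T)$. By (6), choose $d_0$ such that

$$\Lambda T^2\int_{d(0)\le d_0}\frac{d\eta}{d(0)}\le1$$

for all starting points in $\mathcal K$. Put $u=d_0/2\Lambda T$ and $r_0=\min\{uT/4,\ u^2/4A\}$.

By (9) the claim holds for $r\ge r_0/2$. Suppose it holds for $r\ge r_1$, where $r_1\le r_0/2$, and let $r\in[r_1/2,r_1]$. Lemma 1 applies with the constant $\Lambda$. By (11), the particles with $d(0)\le d_0$ contribute at most one to $\kappa_\gamma(r)$.

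For any other particle, (10) gives $d(t)\ge2uT$. Thus $|\dot\xi|\ge u$ whenever $|\xi|\le r_0$. A maximal time interval $I$ on which $|\xi|\le r_0$ has length at most $2r_0/u\le T/2$, so $|\xi|=r_0$ at one of its ends. On $I$ the velocity $\dot\xi$ changes by at most $4Ar_0/u\le u$, so $\max_I|\dot\xi|\le2\min_I|\dot\xi|$.

If $I$ meets $\{|\xi|\le r\}$, then $|I|\ge r_0/(2\max_I|\dot\xi|)$. The part of $I$ with $|\xi|\le r$ then has length at most

$$2r/\min_I|\dot\xi|\le8(r/r_0)|I|.$$

These particles therefore contribute at most $8\kappa_\gamma(r_0)\le8K$. ∎

Call an orbit *regular* if $\sup_r\kappa_\gamma(r)<\infty$. For a regular orbit we may let $r\to0$ in (10), and obtain

$$d(0)/\Lambda\le d(t)\le\Lambda d(0). \tag{13}$$

Regularity is an open property. Let $\gamma$ be regular and start at $z_0\in(-1,1)\times\mathbb R$. Apply Lemma 3 with $\mathcal K$ a neighbourhood of $z_0$ and $K=1+2\sup_r\kappa_\gamma(r)$. By (13), an orbit $\sigma$ starting close enough to $z_0$ stays within $r_0$ of $\gamma$. Then $\kappa_\sigma(r)\le2\kappa_\gamma(2r)\le K$ for $r\ge r_0$.

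All orbits starting near $z_0$ are therefore regular, with a common bound. By (13) they are determined by their initial point $(a,p)$, and depend on it in a Lipschitz manner in $C^1[0,T]$. We write $X(a,p)$ for the position at time $T$.

We now produce regular orbits. With $V(a)=\int_0^av$, consider the action in the field of the given solution,

$$\mathcal I[\gamma]=V(\gamma(0))+\int_0^T\Big(\tfrac12\dot\gamma^2-\psi(\gamma,t)\Big)dt,\qquad S(x)=\min_{\gamma(T)=x}\mathcal I[\gamma].$$

Since $V$ and $\psi$ are bounded and continuous, the minimum over $H^1$ paths is attained and $S$ is bounded.

Let $\gamma$ be a minimizer, and let $e(t)$ be a measurable selection from the interval in (7). For a Lipschitz $\zeta$ with $\zeta(T)=0$, convexity of $\psi+x^2/2$ gives

$$0\le\mathcal I[\gamma+r\zeta]-\mathcal I[\gamma]\le r\Big(v(\gamma(0))\zeta(0)+\int_0^T(\dot\gamma\dot\zeta-e\zeta)\,dt\Big)+o(r).$$

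Both signs of $r$ are allowed, so the bracket vanishes. Thus *every minimizer is an orbit, and it starts on the initial sheet*: $\dot\gamma(0)=v(\gamma(0))$.

The second difference of $\psi$ is expressed through

$$D_t(s):=\int\big(|s|-|x'-\gamma(t)|\big)_+\,\mu_t(dx')=\psi(\gamma+s,t)+\psi(\gamma-s,t)-2\psi(\gamma,t)+s^2 .$$

Comparing $\gamma$ with $\gamma\pm r\zeta$, where now $\zeta(0)=0$ and $\zeta(T)$ is arbitrary, gives

$$S(x+r\zeta(T))+S(x-r\zeta(T))-2S(x)\le r^2\int_0^T(\dot\zeta^2+\zeta^2)\,dt-\int_0^TD_t(r\zeta)\,dt. \tag{14}$$

The choice $\zeta=t/T$ shows that $S$ is semiconcave. It therefore has a second order expansion at almost every $x$. At such a point the left side of (14) is at least $-C_xr^2\zeta(T)^2$ for all $r$, and so

$$\frac1{r^2}\int_0^TD_t(r\zeta)\,dt\le\int_0^T(\dot\zeta^2+\zeta^2)\,dt+C_x\zeta(T)^2. \tag{15}$$

If $|\gamma(0)|>1$, then $V$ is constant near $\gamma(0)$. In that case (15) also holds for $\zeta\equiv1$ and small $r$.

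Two minimizers with the same initial position have the same endpoint. Indeed, their pointwise minimum and maximum have the same total action and the same pair of endpoints, so these are minimizers too. Their difference satisfies $\xi\ge0$, $\xi(0)=\dot\xi(0)=0$ and $\ddot\xi\le\xi$, and hence vanishes.

Call $x$ *typical* if $S$ has a second order expansion at $x$, if $\mu_T(\{x\})=0$, and if no minimizer ending at $x$ starts at $\pm1$. We have shown that almost every $x$ is typical.

**Proposition 4.** *A minimizer $\gamma$ ending at a typical point is regular. If $|\gamma(0)|<1$, there is a $c>0$ such that, near $z_0=(\gamma(0),\dot\gamma(0))$,*

$$X(a,p')-X(a,p)\ge c\,(p'-p)\qquad(p'>p). \tag{16}$$

*Proof.* Note that $D_t(2r)\ge r\,\mu_t([\gamma-r,\gamma+r])$. If $|\gamma(0)|>1$, regularity follows from (15) with $\zeta\equiv1$ for small $r$, and from (9) for the other $r$. If $|\gamma(0)|<1$, use Lemma 2 on $[0,\theta]$, and use (15) with $\zeta=\min\{t/\theta,1\}$ on $[\theta,T]$.

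We turn to (16). By (13), for almost every particle $\sigma$ the zeros of $\sigma-\gamma$ are simple, and hence finite in number. For almost every particle there is no zero at $0$ or $T$, because $\mu_0$ has no atoms and the endpoint is typical. Define a measure on $[0,T]$ by

$$\nu=\int\eta(d\sigma)\sum_{s:\ \sigma(s)=\gamma(s)}\frac{\delta_s}{|\dot\sigma(s)-\dot\gamma(s)|}.$$

Regularity and Fatou's lemma show that $\nu$ is finite. Fatou's lemma applied to (15) as $r\to0$ gives

$$Q(\zeta,\zeta):=\int_0^T(\dot\zeta^2+\zeta^2)\,dt-\int\zeta^2d\nu+C_x\zeta(T)^2\ge0 \tag{17}$$

for all Lipschitz $\zeta$ with $\zeta(0)=0$.

Suppose (16) fails. Then there are orbits $\gamma_n$ and $\gamma_n'$ with initial points $(a_n,p_n)$ and $(a_n,p_n+\varepsilon_n)$ tending to $z_0$, where $\varepsilon_n>0$, such that

$$J_n=(\gamma_n'-\gamma_n)/\varepsilon_n\quad\text{satisfies}\quad\limsup J_n(T)\le0.$$

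Both sequences of orbits converge to $\gamma$ in $C^1$. The $J_n$ are bounded in $C^1$, so we may assume that $J_n\to J$ uniformly. A regular orbit sits on an atom of $\mu_t$ only for a null set of times. Therefore (7) gives

$$J_n(t)=t+\int_0^t(t-s)J_n\,ds-\int\eta(d\sigma)\,\frac1{\varepsilon_n}\int_0^t(t-s)\big(\mathbf 1_{\sigma<\gamma_n'}-\mathbf 1_{\sigma<\gamma_n}\big)\,ds .$$

Fix a particle with simple interior crossings of $\gamma$. Its inner integral, including the factor $1/\varepsilon_n$, tends to the sum over these crossings of

$$(t-s)_+J(s)/|\dot\sigma(s)-\dot\gamma(s)|.$$

By (11), applied to $\gamma_n$, the same quantity is bounded by a constant divided by the initial phase space distance from $\sigma$ to $\gamma_n$. It vanishes for distant particles. These bounds are uniformly integrable by (6), so

$$J(t)=t+\int_0^t(t-s)J(s)\,\big(ds-\nu(ds)\big). \tag{18}$$

The function $J$ is positive for small $t>0$, while $J(T)\le0$. Let $t_1$ be its first positive zero, and put $\zeta=J\mathbf 1_{[0,t_1]}$. Integration by parts using (18) gives

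$$Q(\zeta,\chi)=\dot J(t_1-)\,\chi(t_1)$$

for every Lipschitz $\chi$ with $\chi(0)=0$. In particular $Q(\zeta,\zeta)=0$. Since $Q$ is non-negative, $Q(\zeta,\chi)=0$ for all $\chi$, and so $\dot J(t_1-)=0$. For $t\le t_1$ we then have

$$J(t)=\int_t^{t_1}(s-t)J(s)\,\big(ds-\nu(ds)\big).$$

Applied on successive intervals shorter than $1/(T+\nu([0,T]))$, this forces $J=0$ on $[0,t_1]$. That is a contradiction. ∎

## 5 Mass analysis

Divide a bounded interval $\Delta$ into boxes of length $l$, with masses $m_i$. The exponents of [1] are defined by

$$M(q,l)=l\sum_im_i^q\sim l^{\tau(q)}\qquad(l\to0).$$

The *mass octave function* is the fraction of the boxes with mass in $[m,2m)$. In the adhesion model with Brownian data, $\tau(q)=\min\{2q,1\}$ for $q\ge0$ [4]. A typical box there holds a mass of order $l^2$, and the octave function falls off as $m^{-1/2}$ over a range of octaves that grows as $l\to0$.

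For the collisionless system, Proposition 4 reduces the problem to the time which $B$ spends near certain Lipschitz curves. These curves depend on $B$ through the dynamics, so we need an estimate valid for all of them at once.

**Lemma 5.** *Assume (3)–(5), and let $\Gamma>0$. There is a $C$ such that, for every sufficiently short interval $I\subset[-1,1]$ with left end $a_I$ and every $\Gamma$-Lipschitz function $g$,*

$$\liminf_{l\to0}\frac{|\{a\in I:|B(a)-g(a)|\le l\}|}{2l}\ \ge\ L(g(a_I),I)-C|I|^{(1-h)(1+\beta/2)}.$$

*Proof.* Choose $\varepsilon<h$ with $\varepsilon+3\varepsilon/(1-h)\le\beta(1-h)/2$. For $\delta\le|I|$, let $n(\delta)$ be the least number of intervals of length $\delta$ that cover

$$E_\delta=\{a\in I:|B(a)-g(a)|\le\delta^h\}.$$

Put $\delta_0=\min\{\delta^h,|I|\}$. Take one interval of an optimal cover of $E_{\delta_0}\supset E_\delta$, and cover it by consecutive intervals of length $\delta$. On those which meet $E_\delta$, the path $B$ stays within $C\delta^{h-\varepsilon}$ of a single level, by (3). By (5) their total length is at most $C\delta^{h-\varepsilon}\delta_0^{1-h-\varepsilon}$. For short $I$ it follows that

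$$n(\delta)\le\delta^{-3\varepsilon}(\delta_0/\delta)^{1-h}\,n(\delta_0).$$

Iterating up to the scale $|I|$, where $n=1$, gives

$$n(\delta)\le(|I|/\delta)^{1-h}\,\delta^{-3\varepsilon/(1-h)}. \tag{19}$$

Now divide $I$ into $2^k$ intervals $I'$ of length $\delta=2^{-k}|I|$. Let $g_k$ equal $g(a_{I'})$ on $I'$, and put

$$\ell_k(g)=\sum_{I'}L(g(a_{I'}),I').$$

In $\ell_k(g)-\ell_{k-1}(g)$, each $I'$ contributes a difference of local times at two levels at most $\Gamma\delta$ apart. This difference vanishes unless $I'$ meets $E_\delta$, which happens for at most $3n(\delta)$ intervals. By (4) and (19),

$$|\ell_k(g)-\ell_{k-1}(g)|\le Cn(\delta)\,\delta^{1-h+\beta(1-h)-\varepsilon}\le C|I|^{1-h}\delta^{\beta(1-h)/2}.$$

Summing over $k$ yields

$$\ell_k(g)\ge L(g(a_I),I)-C|I|^{(1-h)(1+\beta/2)},$$

uniformly in $k$ and $g$. Apply this to $g+y$ and average over $|y|\le l$. The left side becomes $|\{a\in I:|B-g_k|\le l\}|/2l$. Let $k\to\infty$, and then let $l\to0$ using the continuity of $L$. ∎

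The starting points of the minimizers also depend on $B$. We therefore need well-behaved scales at every point.

**Lemma 6.** *There is a constant $C_*$ such that almost surely the following holds for every $a_0\in[-1,1]$. There are arbitrarily small $\delta$, and intervals $I\subset[a_0-2\delta,a_0+2\delta]$ of length $\delta/2$, with*

$$\sup_I|B-B(a_0)|\le2C_*\delta^h,\qquad\int L(y,I)^2\,dy\le C_*\delta^{2-h}. \tag{20}$$

*Proof.* Fix $n$ and $b\in4^{-n}\mathbb Z\cap[-1,1]$. For $n<k\le2n$ put $\delta_k=2^{-k}$, $I_k=[b-\delta_k,\,b-\delta_k/2]$, and

$$O_k=\delta_k^{-h}\sup_{|s|\le\delta_k}|B(b+s)-B(b)|,\qquad W_k=\delta_k^{h-2}\int L(y,I_k)^2\,dy .$$

The sum $\sum_kO_k$ has mean at most $Cn$, by self-similarity. It is the supremum of the centred Gaussian variables

$$\sum_k\pm\,\delta_k^{-h}\big(B(b+s_k)-B(b)\big),\qquad|s_k|\le\delta_k.$$

By the covariance formula for $B$, the terms $j$ and $k$ have covariance at most $C2^{-|j-k|\min\{h,1-h\}}$ in modulus. The variances are thus at most $Cn$. For large $C_*$, the Borell–TIS inequality [23, Theorem 2.1.1] gives $\sum_kO_k<C_*n/2$ outside an event of probability $8^{-n}$. In that case fewer than $n/2$ of the $O_k$ exceed $C_*$.

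Next, write $B$ as a causal moving average of white noise, and condition on the noise to the left of $I_k$. This determines $W_j$ for $j<k$. For $a,a'\in I_k$, the increment $B(a)-B(a')$ is conditionally Gaussian with variance at least $c|a-a'|^{2h}$. Since

$$\int L(y,I_k)^2\,dy=\lim_{l\to0}\frac1{2l}\iint_{I_k\times I_k}\mathbf 1_{|B(a)-B(a')|\le l}\,da\,da',$$

Fatou's lemma bounds the conditional mean of $W_k$ by

$$C\delta_k^{h-2}\iint_{I_k\times I_k}|a-a'|^{-h}\,da\,da'\le C'.$$

The probability that at least $n/2$ of the $W_k$ exceed $C_*$ is therefore at most $2^n(C'/C_*)^{n/2}$. This is at most $8^{-n}$ for large $C_*$.

So, outside an event of probability $2\cdot8^{-n}$, some $k$ has both $O_k\le C_*$ and $W_k\le C_*$. There are $2\cdot4^n+1$ points $b$. By the Borel–Cantelli lemma, such a $k$ exists for all of them once $n$ is large. Choosing $b$ within $4^{-n}$ of $a_0$ gives (20). ∎

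We can now state the main result.

**Theorem.** *Let $0<h<1$, and let $v$ be as in (2). With probability one, the following holds for every $T>0$ and every solution on $[0,T]$.*

*(i) The density $\rho$ of the absolutely continuous part of $\mu_T$ is positive almost everywhere on $\mathbb R$.*

*(ii) For every bounded interval $\Delta$ and every $0<q<1$,*

$$\lim_{l\to0}l^{-q}M(q,l)=\int_\Delta\rho^q\,dx\in(0,\infty).$$

*Moreover, $\tau(q)=q$ on the whole range $0\le q\le1$.*

*(iii) For all but countably many $\lambda>0$, the fraction of boxes with mass in $[\lambda l,2\lambda l)$ converges to*

$$|\{x\in\Delta:\lambda\le\rho(x)<2\lambda\}|\,/\,|\Delta|.$$

*For each $\varepsilon>0$, a fixed finite number of octaves around $l$ contains all but a fraction $\varepsilon$ of the boxes as $l\to0$.*

*Proof.* We work on the event where (3)–(5) and Lemma 6 hold. It does not depend on $T$ or on the solution. Put

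$$Z=\Big\{x:\ \liminf_{l\to0}\ \mu_T([x-l,x+l])/2l=0\Big\}.$$

By the Lebesgue differentiation theorem, (i) says that $Z$ is null. Suppose it is not. Then $Z$ contains a typical point $x_0$ at which $Z$ has Lebesgue density one. Let $\gamma$ be a minimizer ending at $x_0$, and put $a_0=\gamma(0)$. By Proposition 4, $\gamma$ is regular.

If $|a_0|>1$, then $\gamma$ and the particles near it start at rest. By (13), for small $s$ the particles from $[a_0-s,a_0+s]$ end within $\Lambda s$ of $x_0$. This contradicts $x_0\in Z$.

If $|a_0|<1$, put $H(a,y)=X(a,y+w(a))$ near $(a_0,B(a_0))$. A particle starting at a nearby $a$ ends at $H(a,B(a))$. The function $H$ is Lipschitz, and by (16) it increases in $y$ at rate at least $c$.

For $(a,x)$ near $(a_0,x_0)$, the equation $H(a,g_x(a))=x$ therefore has a solution $g_x$. It is Lipschitz in $a$, with a constant independent of $x$. For intervals $I$ near $a_0$ and small $l$, we obtain

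$$\mu_T([x-Cl,x+Cl])\ge|\{a\in I:|B(a)-g_x(a)|\le l\}|. \tag{21}$$

Take $\delta$ and $I$ from Lemma 6, and let

$$Y=\{y:\ L(y,I)\ge\delta^{1-h}/16C_*\}.$$

The function $L(\cdot,I)$ has integral $\delta/2$ and is supported in an interval of length $4C_*\delta^h$. Its integral over $Y$ is thus at least $\delta/4$. The Cauchy–Schwarz inequality and (20) give $|Y|\ge\delta^h/16C_*$.

For $y\in Y$ and $x=H(a_I,y)$ we have $g_x(a_I)=y$. When $\delta$ is small, the lower bound in Lemma 5 is positive, so (21) shows that $x\notin Z$. These points $x$ lie within $C\delta^h$ of $x_0$, and form a set of measure at least $c\delta^h/16C_*$. The constants do not depend on $\delta$, which can be taken arbitrarily small. This contradicts the density of $Z$ at $x_0$, and proves (i).

Let $\rho_l$ equal $m_i/l$ on the $i$th box. Then $\rho_l\to\rho$ almost everywhere, and $l^{-q}M(q,l)=\int_\Delta\rho_l^q\,dx$. For $0<q<1$ the functions $\rho_l^q$ are bounded in $L^{1/q}(\Delta)$. They are therefore uniformly integrable, and the limit in (ii) follows. For $q=0$, no box is empty by (i), so $M(0,l)=|\Delta|$. For $q=1$ we have $M(1,l)=l\,\mu_T(\Delta)$.

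Finally, (iii) follows from the almost everywhere convergence of $\rho_l$, together with $0<\rho<\infty$ almost everywhere. ∎

## 6 Discussion

The test of equivalence proposed in [1] has a negative outcome. For every $0<q<1$, the exponent $\tau(q)=q$ is strictly smaller than the adhesion exponent $\min\{q/h,1\}$. The transition at $q=h$ is absent. The mass octave function does not spread into a power law reaching down to $l^{1/h}$. It converges to a probability distribution over the octaves around $l$.

The difference arises in the ramps. With Brownian data in the adhesion model, all matter there is locked into small shocks. In the collisionless system the same matter passes through itself and remains spread out. An orbit of least action cannot meet much density, so the large clusters cannot destroy this component, however long they have evolved.

The proof is unchanged, apart from constants, if the force is multiplied by a continuous positive function of time. This is the form which the equations for an expanding background take in superconformal time.

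Several questions remain open. We have not excluded an additional singular part of the mass, and we have not determined $\tau(q)$ for $q>1$ or $q<0$. The theorem takes $N\to\infty$ first, and then $l\to0$ at fixed time. The resolution needed to see the limit may deteriorate rapidly with time, so an approximate fractal range at intermediate scales, as reported in [6, 7], is compatible with our result. The white noise and $h=0$ initial conditions of [1] do not define continuous velocity fields, and are not covered.
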